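\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
{\large\bf Localized and breaking solutions to multidimensional PDEs\\ with KdV-type nonlinearity}

\vskip 10pt

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that every solution of the Hopf equation $\lambda_t=\lambda\lambda_x$ generates exact solutions of the partial differential equation (PDE) $u_t+\partial_y^nu_x-uu_x=0$, whose dependence on $y$ is fixed by an ordinary differential equation (ODE). Unlike the known deformation of the Hopf characteristic, ours keeps its arbitrary function and gives solutions that are smooth on the whole plane. For odd $n$ we obtain solutions periodic in $y$. For even $n$ we obtain solutions that belong to all Sobolev spaces and break in finite time. Data of size $\delta$ can break at a time of order $\delta^{-2n/(2n-1)}$, and we prove that no solution breaks earlier. For $n=2$, a special case of the Zakharov-Kuznetsov equation, this time is $\delta^{-4/3}$. The localized breaking waves are also constructed for the dispersion $(-\Delta_y)^{n/2}\partial_x$ in any number $d<2n$ of transversal dimensions.
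\end{abstract}

\section{Introduction}

The basic example for the method of characteristics \cite{Whitham} is the Hopf equation
\begin{equation}\label{hopf}
\lambda_t-\lambda\lambda_x=0 .
\end{equation}
Its non-constant solutions are described locally by the relation
\begin{equation}\label{char}
x+\lambda t=F(\lambda),
\end{equation}
where the arbitrary function $F$ determines the shape of the wave and the moment of its breaking. Zenchuk \cite{Z1} deformed this relation to obtain particular solutions of the (2+1)-dimensional PDE
\begin{equation}\label{pde}
u_t+\partial_y^nu_x-uu_x=0,\qquad n=1,2,\dots,
\end{equation}
and of its multidimensional analogues. His solutions satisfy the ODE
\begin{equation}\label{old}
x+ut=\tfrac12u^2-\partial_y^nu
\end{equation}
and have the form $u=t+v(t^2+2x,y)$. They are elementary for $n=1$ and elliptic for $n=2$. The method was extended to other fluxes in \cite{Z2}. However, the function $F$ is lost in eq.(\ref{old}). We shall also see that, at each time, a solution of eq.(\ref{old}) is singular somewhere in the $(x,y)$-plane.

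In this paper we use a different deformation. We keep relation (\ref{char}) with arbitrary $F$ and let $\lambda$ be an eigenvalue of the transversal operator $u-\partial_y^n$. This is the classical idea of a simple wave \cite{Whitham,Lax}, applied to eq.(\ref{pde}) viewed as a hydrodynamic-type system with infinitely many components labelled by $y$. We reduce the resulting nonlinear eigenvalue problem to ODEs and prove that they have global periodic or localized solutions. The existence of the localized profile is the main analytical step.

For $n=1$ the periodic profiles are found by a quadrature. For $n=2$, eq.(\ref{pde}) is the Zakharov-Kuznetsov equation \cite{ZK} with purely transversal dispersion,
\begin{equation}\label{zk}
u_t+u_{xyy}-uu_x=0 .
\end{equation}
With the term $u_{xxx}$ restored, smooth localized solutions exist for all time \cite{Fam}. We prove that eq.(\ref{zk}), in contrast, has arbitrarily small smooth solutions of finite energy that break, and we find the exact order of the shortest breaking time. The same is done for every even $n$.

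The closest analogue is due to Manakov and Santini \cite{MS}, who found breaking solutions with an arbitrary function for the dispersionless KP equation. Those exact solutions are constant on paraboloids, and they describe localized data only asymptotically. Gradient blow-up has also been proved for one-dimensional dispersive perturbations of eq.(\ref{hopf}) (see \cite{OP} and references therein) and for the Burgers equation with transversal viscosity \cite{CGM}. Blow-up for a Camassa-Holm-Zakharov-Kuznetsov equation was obtained in \cite{LYZ}. To our knowledge, neither the reductions below nor the breaking of localized solutions of eq.(\ref{pde}) were known.

Sec.\ref{S2} contains the (2+1)-dimensional reductions, a classification relating them to \cite{Z1,Z2}, and the results for odd and even $n$. In Sec.\ref{S3} we pass to higher dimensions and construct the localized profiles. Sec.\ref{S4} contains the conclusions.

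All solutions are real. We write $H^\infty=\bigcap_sH^s$, and call a solution \emph{regular} on $[0,T)$ if it belongs to $C^\infty([0,T);H^\infty)$.

\section{Reduction of the (2+1)-dimensional PDE to ODEs with an arbitrary characteristic}\label{S2}

We begin with two ways of lifting a solution of eq.(\ref{hopf}) to eq.(\ref{pde}).

\medskip
{\bf Theorem 1.} Let $\lambda(x,t)$ be any smooth solution of eq.(\ref{hopf}).

(a) If $\lambda>0$ and $W(z)$ solves the ODE
\begin{equation}\label{odeW}
(\partial_z^n+1-W)\psi=0,\qquad \psi=W+\tfrac1n zW',
\end{equation}
then
\begin{equation}\label{uW}
u=\lambda\,W(\lambda^{1/n}y)
\end{equation}
solves eq.(\ref{pde}).

(b) If $\kappa\neq0$ is a constant and $V(z)$ solves the ODE
\begin{equation}\label{odeV}
(\partial_z^n-V)(1-\kappa V')=0,
\end{equation}
then
\begin{equation}\label{uV}
u=\lambda+V(y-\kappa\lambda)
\end{equation}
solves eq.(\ref{pde}).

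\medskip
{\it Proof.} For any function $u=U(\lambda(x,t),y)$, eq.(\ref{hopf}) gives
\begin{equation}\label{spec}
u_t+\partial_y^nu_x-uu_x=\lambda_x\,(\partial_y^n+\lambda-U)U_\lambda .
\end{equation}
In case (a) we put $z=\lambda^{1/n}y$. Then $U_\lambda=\psi(z)$ and $\partial_y^n+\lambda-U=\lambda(\partial_z^n+1-W)$. In case (b) we put $z=y-\kappa\lambda$. Then $U_\lambda=1-\kappa V'(z)$ and $\partial_y^n+\lambda-U=\partial_z^n-V$. In both cases the right-hand side of eq.(\ref{spec}) vanishes. $\Box$

\medskip
The solutions of Theorem 1 satisfy $u_t-\lambda u_x=0$, while those of \cite{Z1} satisfy $u_t-tu_x=1$. The next theorem finds all constraints of this kind by a compatibility computation, as in the nonclassical method of \cite{BC}.

\medskip
{\bf Theorem 2.} Let $u$ be a smooth solution of eq.(\ref{pde}) for $(x,t)$ in an open rectangle and $y$ in an interval. Suppose that
\begin{equation}\label{con}
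u_t-\lambda(x,t)u_x=f(x,t)
\end{equation}
with smooth $\lambda$ and $f$. Suppose also that $1,u,u_x$ are linearly independent functions of $y$ for a dense set of $(x,t)$. Then one of the following holds, with constants $m\ne0$, $c$, $x_0$, $t_0$:

(i) $f=0$, and $\lambda$ solves eq.(\ref{hopf});

(ii) $f=m$, and $\lambda=mt+c$;

(iii) $f=m/(t-t_0)$, and $\lambda=m-(x-x_0)/(t-t_0)$.

\medskip
{\it Proof.} Let $X=\partial_t-\lambda\partial_x$. This operator commutes with $\partial_y$, and eq.(\ref{con}) gives $Xu=f$ and $Xu_x=f_x+\lambda_xu_x$. Eq.(\ref{pde}) becomes
\[
(\partial_y^n+\lambda-u)u_x+f=0 .
\]
Applying $X$ to this equation and using it once more, we obtain
\[
(X\lambda-f)\,u_x-f_x\,u+(f_t-\lambda_xf)=0 .
\]
Hence $X\lambda=f$, $f=f(t)$ and $f'=\lambda_xf$. By the last equation, $f$ vanishes either identically or nowhere. The first possibility is case (i). In the second, $\lambda=b(t)x+e(t)$ with $b=f'/f$, and $X\lambda=f$ splits into $b'=b^2$ and $e'-be=f$. The solution $b=0$ gives (ii), and $b=-1/(t-t_0)$ gives (iii). $\Box$

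\medskip
We record some consequences.
\begin{enumerate}
\item For the solutions of Theorem 1 we have $\lambda=u-\partial_y^nu_x/u_x$ wherever $u_x\neq0$. Relation (\ref{char}) with this $\lambda$ is the deformed characteristic. In terms of the initial profile $\lambda_0$,
\begin{equation}\label{lam}
\lambda=\lambda_0(\zeta),\qquad x=\zeta-t\lambda_0(\zeta),\qquad
\lambda_x=\frac{\lambda_0'(\zeta)}{1-t\lambda_0'(\zeta)} .
\end{equation}

\item Only case (i) of Theorem 2 has an arbitrary function in the speed $\lambda$. The constraint of \cite{Z1} is case (ii) with $m=1$, $c=0$. Ref.\cite{Z2} allows relations $\Phi(p,w)=0$, where $w=\partial_y^nu-\frac12u^2$ and $p=x+tu$ or $p=u$, under the conditions
\[
\Phi_w\ne0,\qquad
\Phi_{pp}\Phi_w^2-2\Phi_{pw}\Phi_p\Phi_w+\Phi_{ww}\Phi_p^2=0\quad\text{on }\Phi=0 .
\]
These conditions say that the curve $\Phi=0$ has zero curvature, so $w=-mp+\text{const}$. Since $u_t+w_x=0$, they lead only to case (ii) and to travelling waves.

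\item If $\eta=t^2+2x<0$, then eq.(\ref{old}) has no smooth solution on the whole line $y\in\R$. We show this by the test function method \cite{MP}. The function $v=u-t$ would satisfy $2\partial_y^nv=v^2+|\eta|$. Take $\chi=\chi_0(y/R)^{2n}$, where $\chi_0\geq0$ is a fixed nonzero smooth function of compact support. Then $|\partial_y^n\chi|\le CR^{-n}\chi^{1/2}$, and
\[
\int(v^2+|\eta|)\chi\,dy=2(-1)^n\int v\,\partial_y^n\chi\,dy\le\int v^2\chi\,dy+CR^{1-2n}.
\]
Thus $|\eta|\le CR^{-2n}$, which fails for large $R$.

\item The substitution
\begin{equation}\label{sign}
u(x,y,t)\mapsto-u(-x,y,t)
\end{equation}
reverses the sign of the dispersive term in eq.(\ref{pde}) and preserves the other terms. We may therefore choose this sign freely.
\end{enumerate}

\subsection{Odd $n$. Bounded solutions periodic in $y$}

{\bf Theorem 3.} For every odd $n$, eq.(\ref{odeV}) has a one-parameter family of smooth $2\pi$-periodic solutions $V=\varepsilon\sin z+o(\varepsilon)$, with $\kappa\to(-1)^{(n-1)/2}$ as $\varepsilon\to0$. For $n=1$ and any $\kappa>0$, it has periodic solutions of every amplitude, given by $V=\theta'(z)$, where
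\begin{equation}\label{quad}
z=z_0\pm\sqrt{\frac\kappa2}\int\frac{d\theta}{\sqrt{E+\theta-e^\theta}},\qquad E>1 .
\end{equation}

{\it Proof.} With $\beta=1/\kappa$, eq.(\ref{odeV}) reads
\[
\Psi(\beta,V):=V^{(n+1)}+\beta V-VV'=0 .
\]
Since $n+1$ is even, $\Psi$ is a smooth map from odd $2\pi$-periodic functions of class $H^{n+1}$ to odd $2\pi$-periodic functions of class $L^2$. Also $\Psi(\beta,0)=0$. Put $\beta_0=(-1)^{(n-1)/2}$. The operator $\Psi_V(\beta,0)$ multiplies $\sin jz$ by $\beta-\beta_0j^{n+1}$. At $\beta=\beta_0$ its kernel is spanned by $\sin z$, and its range is the orthogonal complement of $\sin z$. The function $\Psi_{\beta V}\sin z=\sin z$ is outside this range. These are the hypotheses of the theorem on bifurcation from a simple eigenvalue \cite[Theorem 1.7]{CR}, which gives the required branch. The solutions are smooth because they satisfy the ODE.

For $n=1$, let $\theta$ solve $\kappa\theta''=1-e^\theta$ and put $V=\theta'$. Then $1-\kappa V'=e^\theta$ and $(\partial_z-V)e^\theta=0$, which is eq.(\ref{odeV}). The first integral $\frac\kappa2\theta'^2+e^\theta-\theta=E$ gives eq.(\ref{quad}). Its level curves with $E>1$ are closed and contain no equilibrium, and $\max|V|=\sqrt{2(E-1)/\kappa}$. $\Box$

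\medskip
Thus, for any smooth bounded $\lambda_0$, formula (\ref{uV}) gives a bounded solution on the whole plane, which is smooth as long as $\lambda$ is. If $\lambda_0'\le0$, it exists for all $t\ge0$. The mean of $u_x=\lambda_x(1-\kappa V')$ over a period is $\lambda_x$, so $u$ breaks exactly when $\lambda$ does.

\subsection{Even $n$. Localized breaking waves for a particular case of the Zakharov-Kuznetsov equation}

For even $n$ we have $\partial_y^n=\pm(-\partial_y^2)^{n/2}$. By (\ref{sign}), both signs are covered by Theorems 5 and 6 of Sec.\ref{S3} with $d=1$. These theorems provide a nonzero profile $W\in H^\infty(\R)$ and show that it generates regular solutions. For instance, eq.(\ref{zk}) has the regular solutions
\[
u=-\lambda\,W(\sqrt\lambda\,y),\qquad \lambda=\varepsilon\,\mathrm{sech}(x-\lambda t),\qquad \varepsilon>0,
\]
where $W$ is an even decaying solution of
\[
zW'''+4W''+(W-1)(2W+zW')=0 .
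\]
They break at $t=2/\varepsilon$.

\subsubsection{Asymptotics of the breaking time for small data}

Up to a constant factor, these waves break as early as any solution of the same size can.

\medskip
{\bf Theorem 4.} Let $n$ be even. There are constants $c,C>0$ such that the following holds for all $0<\delta\le1$.

(a) Eq.(\ref{pde}) has a bounded regular solution on an interval $[0,T)$ with
\[
\|u(0)\|_{H^3}\le\delta,\qquad T\le C\delta^{-\frac{2n}{2n-1}},\qquad
\|u_x(t)\|_{L^\infty}\ge\frac1{T-t}.
\]

(b) Every regular solution with $\|u(0)\|_{H^3}\le\delta$ satisfies $\|u(t)\|_{H^3}\le C\delta$ for all $t\le c\,\delta^{-\frac{2n}{2n-1}}$ in its interval of existence. In particular, its gradient stays bounded for these times.

\medskip
{\it Proof.} (a) Apply Theorem 6 with $d=1$ and the initial profile $\varepsilon\,\mathrm{sech}\,x$. Then $T=2/\varepsilon$ and $\|u(0)\|_{H^3}\le C_3\varepsilon^{1-1/(2n)}$ for $\varepsilon\le1$, where we may take $C_3\ge1$. Choose $\varepsilon=(\delta/C_3)^{2n/(2n-1)}$.

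(b) Put $q=2n$. By van der Corput's lemma, the kernel of the unitary group $e^{-i\tau\partial_y^n}$ is bounded by $C|\tau|^{-1/n}$. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality then give the standard estimate (see \cite{KPV})
\begin{equation}\label{str}
\|e^{-i\tau\partial_y^n}g\|_{L^q_\tau L^\infty_y}\le C\|g\|_{L^2(\R)} .
\end{equation}
Let $G(t)=e^{-t\partial_x\partial_y^n}$. We take the Fourier transform in $x$, with dual variable $\xi$, and use (\ref{str}) with $\tau=\xi t$. By Minkowski's inequality,
\begin{equation}\label{str2}
\|G(t)g\|_{L^q_tL^\infty_{x,y}}\le C\int|\xi|^{-1/q}\,\|\hat g(\xi,\cdot)\|_{L^2_y}\,d\xi\le C\|g\|_{H^1(\R^2)} .
\end{equation}
The last step is the Cauchy-Schwarz inequality, which applies because $2/q<1$.

Define $I(t)=\int_0^t\|u\|_{W^{1,\infty}}dt'$. The operator $\partial_x\partial_y^n$ is skew-symmetric. The usual commutator and product estimates \cite{KP} therefore give
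\[
\|u(t)\|_{H^3}\le\delta e^{CI(t)},\qquad
\|uu_x\|_{H^2}\le C\|u\|_{L^\infty}\|u\|_{H^3} .
\]
We apply (\ref{str2}) to the Duhamel formulas for $u$ and $\nabla u$, and use H\"older's inequality in time:
\[
I(t)\le Ct^{1-1/q}\Big(\delta+\int_0^t\|uu_x\|_{H^2}dt'\Big)
\le Ct^{1-1/q}\delta\,\big(1+I(t)e^{CI(t)}\big).
\]
If $t^{1-1/q}\delta$ is below a sufficiently small constant, then $I(t)\le1$ implies $I(t)\le1/2$. Since $I$ is continuous and $I(0)=0$, we have $I\le1$ for all such $t$. This proves (b). $\Box$

\section{Extension to higher dimensions and construction of the localized profiles}\label{S3}

Now let $y\in\R^d$, and consider the PDE
\begin{equation}\label{gpde}
u_t+\tilde Lu_x-uu_x=0,
\end{equation}
where the linear operator $\tilde L$ acts on $y$ only. Identity (\ref{spec}) holds with $\tilde L$ in place of $\partial_y^n$. We take
\[
\tilde L=|D|^n:=(-\Delta_y)^{n/2},
\]
where $n>0$ may now be any real number, and we write $S=z\cdot\nabla_z$. Since $|D|^n$ is homogeneous of degree $n$, the proof of Theorem 1(a) shows that formula (\ref{uW}) solves eq.(\ref{gpde}) whenever
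\begin{equation}\label{gW}
(|D|^n+1-W)\psi=0,\qquad\psi=W+\tfrac1nSW .
\end{equation}
For even $n$ and radial $W$, this is an ODE in any dimension.

\medskip
{\bf Theorem 5.} Let $n>d/2$. Then eq.(\ref{gW}) has a radial solution $W$ such that $S^jW\in H^\infty(\R^d)$ for all $j\ge0$, and
\[
\max|W|=\max|\psi|=W(0)=\psi(0)>1 .
\]

{\it Proof.} We look for a fixed point among positive nonincreasing Fourier transforms, in the spirit of the positive-operator approach to solitary waves \cite{BBB}. The difficulty is to avoid the trivial solution $W\equiv1$. We do so by showing that it is repelling, an idea that goes back to \cite{Browder}.

\smallskip
{\it Step 1. The equation in Fourier space.} For a finite positive measure $\phi$ on $\R^d$, define $K\phi$ by
\[
\int g\,d(K\phi)=\int_0^1n\sigma^{n-1}\int g(\sigma k)\,d\phi(k)\,d\sigma .
\]
Put $\psi(z)=\int e^{ik\cdot z}d\phi(k)$ and $W(z)=\int e^{ik\cdot z}d(K\phi)(k)$. Then
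\begin{equation}\label{Wpsi}
W(z)=\int_0^1n\sigma^{n-1}\psi(\sigma z)\,d\sigma .
\end{equation}
For smooth $\psi$, integration by parts in $\sigma$ gives $W+\frac1nSW=\psi$. So eq.(\ref{gW}) takes the form
\begin{equation}\label{four}
(1+|k|^n)\,\phi=K\phi*\phi .
\end{equation}

Let $B_r$ be the open ball of radius $r$ about the origin. Let $\omega_r$ be the uniform probability measure on $B_r$, and let $\omega_0=\delta_0$. We call a finite positive measure \emph{unimodal} if it is the sum of a (possibly zero) atom at the origin and a radial nonincreasing density. Equivalently, it is a mixture $\int_{[0,\infty)}\omega_r\,d\pi(r)$.

The class of unimodal measures is convex. It is preserved by multiplication by bounded nonnegative radial nonincreasing functions. It is also preserved by $K$ and by convolution, as one checks on the measures $\omega_r$. It is closed under weak convergence, because tightness of the measures implies tightness of the mixing measures $\pi$.

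Put $Q_r(\mu)=\int_{B_r}|k|^2d\mu$. For unimodal $\mu$ and $0<r\le R$,
\begin{equation}\label{doub}
\mu(B_r)\ge(r/R)^d\mu(B_R),\qquad Q_r(\mu)\ge(r/R)^{d+2}Q_R(\mu),
\end{equation}
since these inequalities hold for each $\omega_s$. The operator $K$ is weakly continuous and preserves both the total mass and the atom at the origin. By its definition,
\begin{equation}\label{Kin}
K\mu(B_r)\ge\mu(B_r),\qquad Q_r(K\mu)\ge\frac n{n+2}\,Q_r(\mu).
\end{equation}
Unimodal measures give no mass to spheres of positive radius. Hence $\mu(B_r)$ and $Q_r(\mu)$ are weakly continuous on this class.

\smallskip
{\it Step 2. A truncated problem.} For $N\ge1$, let $\cP_N$ be the set of unimodal probability measures supported in $\overline{B_N}$. It is convex and weakly compact. For $\mu\in\cP_N$ define
\[
\nu=K\mu*\mu,\qquad Z(\mu)=\int_{B_N}\frac{d\nu}{1+|k|^n},\qquad
\cT\mu=\frac{1}{Z(\mu)}\,\frac{\mathbf 1_{B_N}\,\nu}{1+|k|^n}.
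\]
Here $0<Z(\mu)\le1$, and $\cT$ is a continuous map of $\cP_N$ into itself.

Choose first $\rho\in(0,1)$ small, then $h\in(0,\rho/2)$ small, and then $\gamma\in(1/2,1)$ close to $1$, so that
\[
\Lambda:=\gamma\Big(1+\frac n{n+2}\Big)\frac{(1-h/\rho)^{d+2}}{1+\rho^n}>1 .
\]
These constants do not depend on $N$. We claim that
\begin{equation}\label{rep}
\mu(B_h)\ge\gamma\quad\Longrightarrow\quad Q_\rho(\cT\mu)\ge\Lambda\,Q_\rho(\mu).
\end{equation}
Indeed, $|k+k'|<\rho$ on the set
\[
A=(B_{\rho-h}\times B_h)\cup(B_h\times B_{\rho-h}).
\]
Both $A$ and $K\mu$ are invariant under $k'\mapsto-k'$, so the term $2k\cdot k'$ integrates to zero over $A$. Using (\ref{Kin}) and (\ref{doub}), we get
\begin{align*}
Q_\rho(\nu)&\ge\iint_A\big(|k|^2+|k'|^2\big)\,d\mu(k)\,d(K\mu)(k')\\
&\ge K\mu(B_h)\,Q_{\rho-h}(\mu)+\mu(B_h)\,Q_{\rho-h}(K\mu)\\
&\ge\gamma\Big(1+\frac n{n+2}\Big)(1-h/\rho)^{d+2}\,Q_\rho(\mu).
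\end{align*}
Since $\cT\mu\ge\nu/(1+\rho^n)$ on $B_\rho$, this proves (\ref{rep}).

If $\mu\ne\delta_0$, then $\nu$ has a nonzero nonincreasing density, so $Q_\rho(\cT\mu)>0$. The compact set $\{\mu\in\cP_N:\mu(B_h)\le\gamma\}$ does not contain $\delta_0$. Hence $Q_\rho(\cT\mu)\ge\varepsilon_N$ on this set for some $\varepsilon_N>0$, and we may take $\varepsilon_N\le Q_\rho(\omega_1)$. Together with (\ref{rep}), this shows that $\cT$ preserves the nonempty compact convex set
\[
\{\mu\in\cP_N:\ Q_\rho(\mu)\ge\varepsilon_N\}.
\]
The Schauder-Tychonoff theorem gives a fixed point $\mu_N$ in this set. Since $\Lambda>1$ and $Q_\rho(\mu_N)>0$, implication (\ref{rep}) forces
\begin{equation}\label{spread}
\mu_N(B_h)<\gamma .
\end{equation}
Put $a_N=1/Z(\mu_N)\ge1$ and $\phi_N=a_N\mu_N$. Then
\begin{equation}\label{trunc}
(1+|k|^n)\,\phi_N=\mathbf 1_{B_N}\,(K\phi_N*\phi_N).
\end{equation}

\smallskip
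{\it Step 3. Removal of the truncation.} Integrating eq.(\ref{trunc}) gives
\begin{equation}\label{mom}
\int|k|^nd\mu_N\le a_N .
\end{equation}
Let $\Gamma=K\phi_N*\phi_N$ and $b=\phi_N(B_1)$. Eq.(\ref{trunc}) gives $\Gamma(B_1)\le2b$. For $r\ge1$, inequalities (\ref{Kin}) and (\ref{doub}) yield
\[
\phi_N(B_r)^2\le K\phi_N(B_r)\,\phi_N(B_r)\le\Gamma(B_{2r})\le2(2r)^d\,b .
\]
Taking $r=1$, we find $b\le2^{d+1}$. Next take $r=(2a_N)^{1/n}$. By (\ref{mom}) and Chebyshev's inequality, $\phi_N(B_r)\ge a_N/2$. Therefore
\[
a_N^2/4\le2^{2d+2}\,(2a_N)^{d/n}.
\]
Since $d<2n$, the numbers $a_N$ are bounded. By (\ref{mom}), the measures $\phi_N$ are then tight.

A subsequence of $\phi_N$ converges weakly, as $N\to\infty$, to a unimodal measure $\phi$ of mass $a\ge1$. Testing eq.(\ref{trunc}) with continuous functions of compact support shows that $\phi$ solves eq.(\ref{four}). By (\ref{spread}), $\phi$ is not concentrated at the origin. Integrating eq.(\ref{four}) gives $a^2-a=\int|k|^nd\phi>0$, so $a>1$.

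\smallskip
{\it Step 4. Regularity and decay.} Write $\phi=p\delta_0+\phi_c$, where $\phi_c\neq0$ is a density. Comparing the atoms in eq.(\ref{four}) gives $p=p^2$. If $p=1$, the remaining part of the equation is
\[
|k|^n\phi_c=K\phi_c+K\phi_c*\phi_c .
\]
Integrating over $B_{1/2}$ and using (\ref{Kin}), we get $2^{-n}\phi_c(B_{1/2})\ge\phi_c(B_{1/2})>0$, which is impossible. So $p=0$, and both $\phi$ and $K\phi$ are densities.

Split $K\phi=w_1+w_2$, where $w_1$ is the restriction of $K\phi$ to a ball so small that $\|w_1\|_{L^1}\le1/2$. By monotonicity, $w_2$ is bounded. Eq.(\ref{four}) gives $\phi\le w_1*\phi+a\|w_2\|_{L^\infty}$. Iterating this inequality,
\[
\phi\le w_1^{*j}*\phi+2a\|w_2\|_{L^\infty},\qquad j=1,2,\dots
\]
The first term tends to zero in $L^1$, so $\phi$ is bounded.

Let $M_s=\int|k|^s\phi\,dk$. The operator $K$ does not increase these moments, so eq.(\ref{four}) gives $M_{s+n}\le2^{s+1}aM_s$. Thus all moments are finite. Since $\phi$ is bounded, it follows that $\psi\in H^\infty$. By eq.(\ref{Wpsi}),
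\[
\|\partial^\alpha W\|_{L^2}\le\|\partial^\alpha\psi\|_{L^2}\int_0^1n\sigma^{n-1+|\alpha|-d/2}d\sigma<\infty ,
\]
where we used $n>d/2$ again. Hence $W$ and $SW=n(\psi-W)$ belong to $H^\infty$, and eq.(\ref{gW}) holds. Positivity of $\phi$ and $K\phi$ gives $|W|,|\psi|\le a=W(0)=\psi(0)$.

\smallskip
{\it Step 5. Higher powers of $S$.} Let $\cH=|D|^n+1-W$, and choose $R$ so that $|W|\le1/2$ outside $B_R$. For $f\in H^\infty$ we have $(\cH f,f)\ge\frac12\|f\|_{L^2}^2-a\|f\|^2_{L^2(B_R)}$, and hence
\begin{equation}\label{coer}
\|f\|_{L^2}\le2\|\cH f\|_{L^2}+2a\|f\|_{L^2(B_R)} .
\end{equation}
Suppose that $f\in H^\infty$ and that $g=\cH f$ satisfies $Sg\in H^\infty$. We claim that $Sf\in H^\infty$ and
\begin{equation}\label{comm}
\cH Sf=(S+n)g+n(\psi-1)f .
\end{equation}
Writing $f_\tau(z)=f(e^\tau z)$, and similarly for other functions, we have
\[
\cH\,\frac{f_\tau-f}\tau=\frac{g_\tau-g}\tau+\frac{e^{n\tau}-1}\tau\,(|D|^nf)_\tau+\frac{W_\tau-W}\tau\,f_\tau .
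\]
As $\tau\to0$, the right-hand side converges in $L^2$ to $Sg+n|D|^nf+(SW)f$. This equals the right-hand side of eq.(\ref{comm}), because $|D|^nf=g+(W-1)f$. The quotients $(f_\tau-f)/\tau$ converge to $Sf$ locally uniformly. By (\ref{coer}), applied to their differences, they converge in $L^2$. So $Sf\in L^2$, and eq.(\ref{comm}) holds. It says that $(1+|D|^n)Sf-W\,Sf\in H^\infty$, and repeated use of this fact gives $Sf\in H^\infty$.

We start from $\cH\psi=0$ and apply the claim inductively. At the $j$th stage, the functions $\psi,\dots,S^j\psi$ belong to $H^\infty$, and $\cH S^j\psi$ is a polynomial without constant term in $\psi,\dots,S^{j-1}\psi$. Then $S\cH S^j\psi\in H^\infty$, and eq.(\ref{comm}) gives the next stage. Finally, $S^{j+1}W=n(S^j\psi-S^jW)$, so $S^jW\in H^\infty$ for all $j$. $\Box$

\medskip
We now combine this profile with a localized solution of the Hopf equation.

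\medskip
{\bf Theorem 6.} Let $n>d/2$, and let $W$ be the profile of Theorem 5. Let $\lambda_0>0$ be any smooth function on $\R$ such that
\begin{equation}\label{adm}
|\lambda_0^{(j)}|\le C_j\lambda_0\quad(j\ge1),\qquad\int\lambda_0^{2-d/n}dx<\infty .
\end{equation}
Put $T=1/\max\lambda_0'$, which is finite and positive, and define $\lambda$ by eq.(\ref{lam}). Then $u=\lambda W(\lambda^{1/n}y)$ is the unique regular solution of eq.(\ref{gpde}) on $[0,T)$ with its initial data, and
\[
\|u(t)\|_{L^\infty}=W(0)\max\lambda_0,\qquad\|u_x(t)\|_{L^\infty}\ge\frac{W(0)}{T-t}.
\]
If $\lambda_0$ is replaced by $\varepsilon\lambda_0$ with $0<\varepsilon\le1$, the breaking time becomes $T/\varepsilon$, and
\begin{equation}\label{small}
\|u(0)\|_{H^s(\R^{1+d})}\le C_s\,\varepsilon^{1-\frac d{2n}}\qquad\text{for every }s\geq0 .
\end{equation}

{\it Proof.} By (\ref{adm}), $\ln\lambda_0$ is Lipschitz and a positive power of $\lambda_0$ is integrable. Hence $\lambda_0$ and $\lambda_0'$ tend to zero at $\pm\infty$, and $\lambda_0'$ attains a positive maximum.

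Fix $T'<T$. For $t\le T'$ we have $1-T'/T\le\partial x/\partial\zeta\le C$ in eq.(\ref{lam}). So $\lambda$ is smooth, all derivatives of $\ln\lambda$ of positive order are bounded, and $\int\lambda^{2-d/n}dx\le C$.

The operator $\lambda\partial_\lambda$ acts on $\lambda W(\lambda^{1/n}y)$ by replacing $W$ with $(1+\frac1nS)W$. Therefore each derivative $\partial_t^i\partial_x^j\partial_y^\alpha u$ is a finite sum of terms
\[
c(x,t)\,\lambda^{1+|\alpha|/n}\,Y(\lambda^{1/n}y),\qquad Y=\partial^\alpha(1+\tfrac1nS)^lW .
\]
Here $c$ is bounded, and $Y\in L^2$ by Theorem 5. The squared $L^2(\R^{1+d})$ norm of such a term is at most $C\int\lambda^{2-d/n}dx$. Thus $u$ is regular, and it solves eq.(\ref{gpde}) by eqs.(\ref{spec}) and (\ref{gW}). At $t=0$, the $x$-derivatives of $\ln(\varepsilon\lambda_0)$ do not depend on $\varepsilon$. The same computation therefore proves (\ref{small}).

The formula for $\|u\|_{L^\infty}$ follows from $\max|W|=W(0)$. Further, $u_x(x,0,t)=W(0)\lambda_x$. On the characteristic issuing from a maximum point of $\lambda_0'$, eq.(\ref{lam}) gives $\lambda_x=1/(T-t)$.

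Finally, let $\tilde u$ be another regular solution with the same data, and put $v=u-\tilde u$. Since $\tilde L\partial_x$ is skew-symmetric,
\[
\frac d{dt}\|v\|_{L^2}^2=\frac12\int(u+\tilde u)_x\,v^2\,dx\,dy .
\]
Gronwall's inequality gives $v=0$. $\Box$

\medskip
We add several comments.
\begin{enumerate}
\item By (\ref{sign}), Theorem 6 also gives breaking solutions for $\tilde L=-|D|^n$. In particular, it applies to the (3+1)-dimensional Zakharov-Kuznetsov equation with transversal dispersion,
\[
u_t+\Delta_yu_x-uu_x=0,\qquad y\in\R^2 .
\]
Here data of size $\delta$ in any fixed $H^s$ can break at a time of order $\delta^{-2}$.

\item This exponent $2$ cannot be lowered for $s\geq4$. For any $q>2$, the Strichartz estimate for $e^{i\tau\Delta_y}$ in $L^q_\tau L^r_y$, $1/q+1/r=1/2$, and the embedding $W^{1,r}(\R^2)\subset L^\infty$ give (\ref{str2}) with $H^2(\R^3)$ on the right. The proof of Theorem 4(b), with $H^4$ in place of $H^3$, then excludes breaking for $t\le c_q\delta^{-q/(q-1)}$.

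\item The condition $n>d/2$ is necessary for a square-integrable profile generated by a positive measure $\phi\neq0$. Indeed, if $\phi(B_R)>0$, then $K\phi(B_r)\ge(r/R)^n\phi(B_R)$ for $r<R$. On the other hand, an $L^2$ density has mass $o(r^{d/2})$ in $B_r$.

\item Let $\tilde L=P(\nabla_y)$ for any real polynomial $P$ with $P(0)=0$. Theorem 2 holds with the same proof. Theorem 1(b) also extends: for any $e\in\R^d$, the function $u=\lambda+V(e\cdot y-\kappa\lambda)$ solves eq.(\ref{gpde}) if
\[
\big(P(e\,\partial_z)-V\big)(1-\kappa V')=0 .
\]
So the reduced equation is an ODE in every dimension, and the function $F$ remains arbitrary.
\end{enumerate}

\section{Conclusions}\label{S4}

We have shown that the characteristic of the Hopf equation can be deformed without losing its arbitrary function. For every $n$, this reduces eq.(\ref{pde}) to ODEs that produce bounded smooth solutions on the whole plane, which eq.(\ref{old}) cannot do. For even $n$ the solutions have finite energy and break, even for arbitrarily small data, and their breaking time has the optimal order $\delta^{-2n/(2n-1)}$. Localized breaking waves also exist for the dispersion $\pm(-\Delta_y)^{n/2}\partial_x$ whenever $d<2n$. This includes the Zakharov-Kuznetsov equation with transversal dispersion in two and three space dimensions.

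Unlike the general reduction of \cite{Z1}, our construction requires that $\tilde L$ contain no $x$-derivatives. The localized profile is obtained by a fixed point argument and is not given in closed form. Its uniqueness, the stability of the breaking under perturbations of the data, and the existence of localized breaking waves for $d\ge2n$ remain open.

\end{document}
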